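# The weight of a Gribov copy in the non-perturbative Landau gauge

Claude

*Autonomous unpublished manuscript*

We analyze, without truncation, the Landau-gauge limit $a\to0$ of stochastic gauge fixing in SU(2) and SU(3) gauge theory on a finite lattice, at any coupling. Every limiting distribution is the Faddeev–Popov distribution in the Gribov region multiplied by a weight $w$ that sums to one over the Gribov copies. We prove that the Gribov horizon absorbs probability. At its fold points the density vanishes like the cube of the lowest Faddeev–Popov eigenvalue, rather than the first power. The limit is therefore neither Gribov's distribution nor that of the fundamental modular region. We derive a linear boundary-value problem that determines $w$ uniquely, provided steepest descent from the horizon almost never ends at a saddle. This condition is proved for a dense set of gauge-fixing forces. We also obtain a volume-independent bound on the momentum integral of a lattice ghost dressing function.

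## 1. Introduction

An account of confinement in terms of gluon and ghost propagators presupposes a probability distribution for the gauge-fixed field. Gribov proposed to restrict the Faddeev–Popov distribution to the region $\Omega$ where the Faddeev–Popov operator $M$ is positive [1], but $\Omega$ still contains copies [2]. One may assign weights to copies by hand [3, 4]. Stochastic quantization [5] with a gauge-fixing force $a^{-1}D_\mu\,\partial\cdot A$ [6] needs no such assignment, because it weights the orbits correctly for every $a$. The question is how it divides the probability of an orbit among the copies as $a\to0$.

Zwanziger [7] studied this limit by a formal Born–Oppenheimer expansion. He found Gribov's prescription with an extra drift $K_2$, which he interpreted as the correction for over-counting. Neglecting $K_2$, he calculated infrared exponents from truncated Schwinger–Dyson equations (see also [8, 9]). In a later calculation [10] he found Gribov's distribution with no correction, and argued that in infinitely many dimensions the copies do not affect correlation functions. Simulations show that a configuration outside the horizon comes back to $\Omega$ along a "return cycle" that leaves the gauge-fixing surface [11, 12]. To our knowledge the effect of these cycles on the limiting distribution has not been derived. The subject is reviewed in [13].

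We derive it here for SU(2) and SU(3) on any periodic lattice of dimension $d\ge2$ and side $\ell\ge3$, with any smooth gauge-invariant action $S$. Let $P$ be any weak limit point of the equilibrium distributions $P_a$ as $a\to0$. We prove the following.

(i) $P$ is carried by $\Omega$ and has the form
$$dP={\rm const}\;w(U)\,\delta(\partial\cdot A)\,\det M\;e^{-S}\,dU,\qquad \sum_{\rm copies}w=1. \tag{1.1}$$

(ii) The weight $w$ is superharmonic for the gauge-invariant diffusion operator, and harmonic except on orbits that meet the horizon. Apart from a set of orbits of codimension 2, it vanishes wherever a local minimum of the gauge functional disappears.

(iii) The weight is strictly positive on the whole connected component $\Omega_0$ of $\Omega$ that contains the vacuum. The boundary of $\Omega_0$ always contains folds, and near them $w$ is of exact order $\lambda_0^2$, where $\lambda_0$ is the lowest eigenvalue of $M$.

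(iv) Suppose steepest descent from the horizon almost always leads to a local minimum, in the sense of sec. 6. Then $P_a$ converges, and $w$ is the unique normalized solution of a boundary-value problem. This hypothesis holds with probability one after an arbitrarily small random change of the metric that defines steepest descent.

(v) The momentum integral of the ghost dressing function defined in sec. 7 is bounded uniformly in the volume.

Statements (i)–(iii) and (v) hold for the standard gauge-fixing force without any genericity assumption.

Several ideas come from elsewhere. The description of the horizon by bifurcations of the gauge functional is due to Gribov and van Baal [1, 2]. Jumps between minima are the usual mechanism of hysteresis in slowly driven gradient flows [14]. Diffusions that jump from the boundary of a domain to its interior are studied in [15]. Equation (3.4) below appears in [7].

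## 2. Faddeev–Popov weight on a finite lattice

Let $G={\rm SU}(N)$ with $N=2$ or 3, with inner product $(X,X')=-{\rm tr}\,XX'$ on its Lie algebra. There are $V=\ell^d$ sites. The link variables $U_e$, $e=(x,y)$, form a compact manifold $\mathcal U$ and transform by $U_e\to g_x^{-1}U_eg_y$.

The group $Y$ of gauge transformations with $g_0=1$ acts freely. The axial gauge on a spanning tree identifies $\mathcal U$ with $B\times Y$, where $B=\mathcal U/Y$. We write $U=(b,y)$ and $\pi U=b$. The copies of $U$ are configurations with the same $b$.

The gauge functional is
$$F(U)=\sum_e\,(N-{\rm Re\,tr}\,U_e).$$
Let $A_e$ be the traceless anti-hermitian part of $U_e$, let $(\nabla\omega)_e=\omega_y-\omega_x$, and put $v=\nabla^TA=-\partial\cdot A$. Then $v$ lies in the space $\mathfrak h$ of Lie-algebra valued site functions with zero sum.

For $\omega\in\mathfrak h$, let $D\omega$ be the infinitesimal gauge transformation generated by $\omega-\omega_0$, so that $dF(D\omega)=(v,\omega)$. Let $C=dv$ be the derivative of $v$ with respect to $U$. The Faddeev–Popov operator on $\mathfrak h$ is $M=CD$. When $v=0$ it is the Hessian of $F$ along the orbit,
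$$(\omega,M\omega)=-\sum_e{\rm Re\,tr}\,[(\omega_x^2-2\omega_y\omega_x+\omega_y^2)\,U_e]. \tag{2.1}$$

Define the Gribov region, the horizon, and the projection of the horizon by
$$\Omega=\{v=0,\ M>0\},\qquad H=\{v=0,\ M\ge0,\ \det M=0\},\qquad W=\pi(H).$$
We call $W$ the *wall*. The set $\Omega\cup H$ is compact, and $\pi$ is a local diffeomorphism on $\Omega$. Hence over $B\setminus W$ the Gribov region consists locally of finitely many sheets.

Let $P_{\rm YM}$ be the probability measure on $B$ induced by $e^{-S}dU$, and let $P_{\rm FP}$ be its pull-back to every sheet of $\Omega$. Integration over $y$ shows that $P_{\rm FP}$ is a constant times $\delta(v)\det M\,e^{-S}dU$.

We need the following description of the horizon, which is proved in Appendix A.

*There is a closed semialgebraic set $W_0\subset W$, of codimension at least 2 in $B$, such that $W\setminus W_0$ is a smooth hypersurface. Over each of its points $\Omega\cup H$ is finite. Near each point of $H$ over $W\setminus W_0$ there are coordinates $(x,z)$ along the orbits, and a coordinate $t$ on $B$ with $W=\{t=0\}$, in which*
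$$F=f(x,b)+|z|^2,\qquad \partial_xf=q(x,b)\,(x^k-t),\qquad q\ne0,\quad k\ge2. \tag{2.2}$$

For even $k$, a minimum and a saddle exist when $t>0$ and annihilate at $t=0$. We call such a horizon point an *exit*, and a *fold* if $k=2$. For odd $k$ there is one critical point for each $t$. It is a minimum if $q>0$ and a saddle if $q<0$.

Thus near a point of $W\setminus W_0$ the local minima lie on *continuing sheets*, labelled $j$, and on sheets that end at an exit, labelled $u$. The continuing sheets are those through points of $\Omega$ and through minima of odd $k$.

## 3. Stochastic gauge fixing at small gauge parameter

The generator of the gauge-fixed diffusion is
$$L_a=L+a^{-1}Z,\qquad L=\Delta-{\rm grad}\,S\cdot{\rm grad},\qquad Z=-DRv .$$
The mobility $R(U)$ is any smooth positive-definite symmetric operator on $\mathfrak h$. The flow of $Z$ is steepest descent of $F$ along the orbit, in the metric $R^{-1}$. Since $L_a$ is elliptic, there is a unique probability measure $P_a$ with
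$$\int L_a\phi\;dP_a=0\quad\text{for all smooth }\phi. \tag{3.1}$$

The standard force [9, 12] corresponds to $R=1$. It differs from our $Z$ by the global color rotation generated by $v_0$, and this does not change $P_a$. Indeed both generators commute with global rotations, so both equilibria are invariant under them, and the generators agree on invariant functions.

The operator $L$ is gauge invariant. On functions of $b$ it acts as an elliptic operator $\mathcal L$ that is symmetric with respect to $P_{\rm YM}$, while $Z$ annihilates such functions. So $P_a$ projects to $P_{\rm YM}$ for every $a$. The choice $\phi=F$ in (3.1) gives
$$a^{-1}\int(v,Rv)\,dP_a=\int LF\,dP_a\le{\rm const}. \tag{3.2}$$

Take a sequence $a\to0$ with $P_a\to P$. By (3.2), $v=0$ on the support of $P$, and $\xi=v/\sqrt a$ has bounded second moment. We may therefore assume that the joint law of $(U,\xi)$ converges. For smooth $\phi$, and smooth $h$ of compact support,
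$$aL_a[\phi(U)h(\xi)]=\phi\,\big[{\rm tr}(CC^*h'')-(MR\xi,h')\big]+O(\sqrt a). \tag{3.3}$$
Hence the first term on the right has mean zero in the limiting law. That law has finite second moment, so by dominated convergence we may remove the cut-off and take $h$ quadratic. Let $\Gamma(U)\ge0$ be the conditional mean of $\xi\xi^T$ given $U$. We obtain, $P$-almost everywhere,
$$MR\,\Gamma+\Gamma RM=2CC^*. \tag{3.4}$$

If $M$ had a negative direction, there would be $\psi\neq0$ with $RM\psi=\lambda\psi$ and $\lambda<0$. Equation (3.4) gives $\lambda(\psi,\Gamma\psi)=|C^*\psi|^2$, which forces $C^*\psi=0$. But then $M\psi=D^*C^*\psi=0$, a contradiction. So $P$ is carried by $\Omega\cup H$.

Moreover $P(H)\le P_{\rm YM}(W)=0$. Because $P$ projects to $P_{\rm YM}$, on each sheet it is dominated by $P_{\rm FP}$. We conclude that
$$P=w\,P_{\rm FP},\qquad 0\le w\le1,\qquad \sum_{U\in\Omega,\ \pi U=b}w(U)=1\quad\text{for almost all }b. \tag{3.5}$$
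This proves (i).

## 4. Boundary condition at the Gribov horizon

To find equations for $w$ we use test functions that measure the flow of probability along the orbit. Let $Q\subset Y$ be a compact domain with smooth boundary, with $v\ne0$ on $\{b_0\}\times\partial Q$. For $b$ near $b_0$, let $w_Q(b)$ be the total weight of the copies in $Q$. We call $Q$ a *trap* if at $b_0$ the force $Z$ points strictly inward on $\partial Q$.

Let $\chi(y)$ rise monotonically from 0 outside $Q$ to 1 inside, across a thin collar of $\partial Q$. For $b$ near $b_0$ we have $|v|\ge c>0$ in the collar. Apply (3.1) to $\phi(b)\chi(y)$, with $\phi$ supported near $b_0$. Since $P$ gives no mass to the collar,
$$\int w_Q\,\mathcal L\phi\;dP_{\rm YM}=-\lim_{a\to0}\,a^{-1}\!\int\phi\;Z\chi\;dP_a. \tag{4.1}$$
The left side defines the distribution $\mathcal Lw_Q$. We have $|Z\chi|\le{\rm const}\,|v|^2$, so by (3.2) the right side is bounded by ${\rm const}\,\sup|\phi|$. For a trap we also have $Z\chi\ge0$. Therefore
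$$\mathcal Lw_Q\ \text{is a locally finite measure, and }\ \mathcal Lw_Q\le0\ \text{ if }Q\text{ is a trap}. \tag{4.2}$$

A small sublevel neighborhood of an isolated minimum is a trap. So $w$ is superharmonic on $\Omega$ and along every continuing sheet, and we take its lower semicontinuous representative. Off the wall, the weights of the sheets are superharmonic and sum to 1. Each is therefore harmonic:
$$\mathcal Lw=0\quad\text{over }B\setminus W. \tag{4.3}$$

Now let $Q$ be a small ball around an exit $u$. Then $w_Q$ is the weight $w_u$ of the terminating sheet, extended by zero to $t<0$. A bounded function whose image under $\mathcal L$ is a measure lies in $H^1_{\rm loc}$. (After localization, its Dirichlet integral is at most its supremum times the total variation of that measure.) Such a function cannot jump across $t=0$, so
$$w_u=0\quad\text{on the wall}. \tag{4.4}$$
This proves (ii): *the horizon is absorbing.*

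By elliptic regularity $w_u$ is smooth up to the wall. By Hopf's lemma [16] it either vanishes identically or has strictly positive normal derivative. In the second case $w_u\asymp t$, meaning that the ratio is bounded above and below.

At a fold, (2.2) gives $\lambda_0\asymp\det M\asymp t^{1/2}$. On a sheet of positive weight we thus have
$$w\asymp\lambda_0^2,\qquad w\det M\;e^{-S}\asymp\lambda_0^3. \tag{4.5}$$
In a fixed small neighborhood of the fold, the probability that $\lambda_0<s$ is consequently of order $s^4$. Gribov's distribution would give $s^2$.

With $w_u$ extended by zero, $\sigma_u\equiv\mathcal Lw_u$ is a measure on the wall whose smooth density is the normal derivative of $w_u$. It is the flux of probability into the horizon. Applying $\mathcal L$ to the sum in (3.5) gives
$$\sum_j(-\mathcal Lw_j)=\sum_u\sigma_u,\qquad -\mathcal Lw_j\ge0. \tag{4.6}$$
All of the absorbed probability reappears at other copies on the same orbit.

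## 5. Positivity of the weight

We must exclude the possibility that the sheets which reach the horizon are empty. By the strong minimum principle, on each component of $\Omega$ either $w>0$ or $w\equiv0$. Let $\Omega_+$ be the union of the components of the first kind, and define the lower semicontinuous function
$$\Phi(b)=\min\{F(U):\ U\in\overline{\Omega_+},\ \pi U=b\}.$$

For $b\notin W_0$ this minimum is attained on a continuing sheet of positive weight. This is clear off the wall. On the wall, take $Q=\{y:F(b,y)\le\Phi(b)+\epsilon\}$, with $\epsilon$ so small that $(\Phi(b),\Phi(b)+\epsilon]$ contains none of the finitely many critical values. Then $Q$ is a trap. The superharmonic function $w_Q\ge0$ does not vanish identically near $b$, so it is positive at $b$. By (4.4) the exits contribute nothing there. Hence $Q$ contains a point $(b,y)$ of a continuing sheet of positive weight, and necessarily $F(b,y)=\Phi(b)$.

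It follows that $\Phi(b')\le F(b',y)$ for $b'$ near $b$, with equality at $b$. So off $W_0$ the function $\Phi$ is continuous, and is touched from above at each point by a function with uniformly bounded first and second derivatives. In a chart, $\Phi(b)-K|b|^2$ is therefore concave and uniformly Lipschitz on every segment that avoids $W_0$, for a fixed $K$. Almost every segment avoids a set of codimension 2. Thus $\Phi$ extends from $B\setminus W_0$ to a semiconcave function on $B$. Let $b_*$ be a point where it is least.

We use Jensen's lemma ([17], Lemma A.3). It states that if a semiconcave function has a strict local minimum at $b_*$, then for each $\delta>0$ the local minima of its perturbations by $p\cdot b$, $|p|\le\delta$, fill a set of positive measure in $|b-b_*|\le\delta$.

Apply it to $\Phi+|b-b_*|^4$, and choose such a minimum $b$ off the wall. There $\Phi(b)=F(U)$ for some $U\in\Omega_+$, and $F(U')\ge\Phi(\pi U')$ for all $U'$ near $U$. So $U$ is a local minimum of $F+|b-b_*|^4+p\cdot b$ on the full space $\mathcal U$.

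Let $\delta\to0$. We obtain a point $U_*\in\overline{\Omega_+}$ at which $F$ is stationary on $\mathcal U$ and has non-negative Hessian. Stationarity means $A_e=0$ on every link. The Laplacian of $F$ in the variable $U_e$ is $N^{-1}(N^2-1)\,{\rm Re\,tr}\,U_e$, so ${\rm Re\,tr}\,U_e\ge0$. The only solutions of $A_e=0$ are the central elements and, in SU(3), the conjugates of ${\rm diag}(1,-1,-1)$. Among these only the identity has ${\rm Re\,tr}\,U_e\ge0$.

Hence $U_*=1$. This point lies in $\Omega$, and we conclude that
$$w>0\quad\text{throughout }\Omega_0. \tag{5.1}$$
Appendix B constructs a hypersurface of folds on the boundary of $\Omega_0$. With (4.5) this proves (iii), and shows that the flux into the horizon never vanishes identically.

## 6. Determination of the weight

It remains to find which copy receives the flux. An exit is a saddle-node of the flow of $Z$, with one neutral direction and all others stable, so exactly one trajectory leaves it. Follow this trajectory, and if it ends at another exit, continue along the trajectory leaving that one. If we arrive at a local minimum, we call the exit $u$ *unbranched* and denote the continuing sheet so reached by $J(u)$.

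Suppose all exits over $b\in W\setminus W_0$ are unbranched. Let $K_j$ consist of the minimum $j$ and the chains of trajectories from exits that lead to it. These compact sets are disjoint. A small neighborhood of $K_j$ contains no other critical point. A backward trajectory that stays in it therefore comes from a critical point of $K_j$, and so lies in $K_j$. By Conley's criterion $K_j$ is an attractor, and a smooth Lyapunov function provides arbitrarily small traps around it [18].

Choose these traps disjoint. Together they contain all the local minima over nearby orbits. Their weights are superharmonic and sum to 1, so each is harmonic. This gives, near $b$,
$$-\mathcal Lw_j=\sum_{u:\,J(u)=j}\sigma_u. \tag{6.1}$$
The traps persist for nearby orbits, so such points $b$ form an open subset of the wall, on which $J$ is locally constant.

The hypothesis in (iv) is:

**(U)** *Over almost every point of the hypersurface $W\setminus W_0$, all exits are unbranched.*

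Appendix C proves (U) for almost every mobility in a random family arbitrarily close to $R=1$. By (4.6) both sides of (6.1) are absolutely continuous on the wall. So under (U), equation (6.1) holds on all of $W\setminus W_0$.

We now show that the resulting problem has only one normalized solution. By a *solution* we mean a bounded function on $\Omega$, of either sign, that satisfies (4.3), (4.4) and (6.1). The set $W_0$ has codimension 2, so it is removable for bounded subharmonic functions. In particular the sum of a solution over the copies is harmonic on the compact manifold $B$, hence constant.

Let $h$ be a solution, with signed fluxes $\sigma_u$. Near the wall,
$$\mathcal L|h_u|\ge|\sigma_u|,\qquad \mathcal L|h_j|\ge-\sum_{J(u)=j}|\sigma_u|. \tag{6.2}$$
For the first inequality, $|h_u|$ extended by zero is subharmonic, being the limit of $(|h_u|-\epsilon)_+$. Near a wall point where the flux is not zero, it equals $\pm h_u$. For the second, solve $\mathcal Lp=\sum_{J(u)=j}|\sigma_u|$ locally. Both $p+h_j$ and $p-h_j$ are subharmonic, and so is their maximum $p+|h_j|$.

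Off the wall $\mathcal L|h|\ge0$ on each sheet. Adding the inequalities, we find that $\sum_{\rm copies}|h|$ is subharmonic on $B$, hence constant. All the inequalities are then equalities, so $|h|$ is a solution. So are the positive and negative parts $h^\pm$.

A non-negative solution has $\mathcal Lw_Q\le0$ off $W_0$ for every trap, because $J$ cannot lead out of a trap. If it is not zero, the argument of sec. 5 applies to it and shows that it is positive on $\Omega_0$. Since $h^+h^-=0$, one of $h^\pm$ must vanish. The difference of two normalized solutions thus has one sign and sums to zero over the copies, so it is zero.

*Under (U), the problem (4.3), (4.4), (6.1) has exactly one solution with $\sum w=1$, and $P_a\to wP_{\rm FP}$ as $a\to0$.* Existence and convergence follow because limit points exist by compactness and each one supplies a solution. This proves (iv).

[A one-dimensional example shows the form of the answer. For $F=y^4/4-y^2/2-by$, the minimum with $y>0$ exists for $b>-b_c$ and the one with $y<0$ for $b<b_c$, where $b_c=2/\sqrt{27}$. With $\mathcal L=\partial_b^2-S'\partial_b$, the solution for $|b|<b_c$ is
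$$w_+(b)=1-w_-(b)=\int_{-b_c}^b e^{S}\Big/\int_{-b_c}^{b_c}e^{S}.$$
Gribov's prescription gives equal weight to both minima, and the fundamental modular region gives a step at $b=0$.]

## 7. Bound on the infrared exponent of the ghost

This section does not use (U). Multiply (3.4) by $M^{-1}$ and take the trace, which gives ${\rm tr}\,R\Gamma={\rm tr}\,(C^*M^{-1}C)$. Split the left side of (3.2) into the parts $|v|<c$ and $|v|\ge c$. By Fatou's lemma the lower limit of the first part is at least $\langle{\rm tr}\,R\Gamma\rangle$, where $\langle\cdot\rangle$ is the average in $P$.

The second part does not tend to zero if $c$ is small. Indeed, apply (4.1) at a fold on the boundary of $\Omega_0$, where the flux is positive. This gives $\liminf a^{-1}P_a(|v|\ge c)>0$. Consequently
$$\big\langle{\rm tr}\,(C^*M^{-1}C)\big\rangle<\langle LF\rangle. \tag{7.1}$$
A Gaussian distribution for the longitudinal field would give equality. The difference comes from excursions of vanishing probability that carry a finite part of $a^{-1}\langle(\partial\cdot A)^2\rangle$.

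The operator $C$ is the lattice form of the derivative $-\partial_\mu$ in $M=-\partial_\mu D_\mu$, and it equals $\nabla^T$ at $U=1$. Let $\tau_c$ be an orthonormal basis of the Lie algebra. Let $e_{k\mu c}$ be the plane-wave variation $\delta U_{x,\mu}=U_{x,\mu}\tau_c\,e^{ik\cdot x}$ of the links in direction $\mu$, and define
$$\mathcal Z(k)=\frac1{(N^2-1)V}\sum_{\mu,c}\big\langle(Ce_{k\mu c},\,M^{-1}Ce_{k\mu c})\big\rangle\ \ge0 .$$
This is a lattice transcription of the ghost dressing function $k^2G(k)$. The customary one has $\nabla^T$ in place of $C$.

Take the Wilson action $S=(\beta/N)\sum_p(N-{\rm Re\,tr}\,U_p)$. We have $\Delta F\le dV(N^2-1)$. On each link $|{\rm grad}\,F|\le\sqrt N$ and $|{\rm grad}\,S|\le2(d-1)\beta/\sqrt N$. So (7.1) gives
$$\frac1V\sum_k\mathcal Z(k)<d\,\Big[1+\frac{2(d-1)\beta}{N^2-1}\Big] \tag{7.2}$$
in every volume, which proves (v).

In particular, suppose $\mathcal Z(k)\ge{\rm const}\,(k^2)^{-\alpha_G}$ at small non-zero momenta, uniformly in $\ell$. Then $\alpha_G<d/2$, since otherwise the sum in (7.2) would diverge with $\ell$. For comparison, the upper bound of [19] involves $1/\lambda_0$ and so requires separate control of its volume dependence.

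## 8. Discussion and Conclusion

The correction for over-counting sought in [7] is the replacement of $S$ by $S-\ln w$. No drift $K_2$ appears in the interior equation (4.3). In the expansion of [7], the term of order $a^{1/2}$ in the distribution was omitted although it multiplies a force of order $a^{-1/2}$.

A constant $w$ solves the interior equation, in agreement with [10]. However a constant violates the boundary condition (4.4), which is produced by trajectories that leave the gauge-fixing surface. By (4.5) and (5.1), $w$ is positive on the connected set $\Omega_0$ and takes arbitrarily small values there. On a finite lattice this excludes Gribov's distribution, even with a separate normalization for each component of $\Omega$. It also excludes equal weights for all copies [3], and any rule that selects a single copy, such as the absolute minimum.

Three questions remain open.

1. We have not proved (U) for exactly $R=1$. Should it fail, (i)–(iii) and (v) still hold, but the division of the flux at saddles is not determined by our argument.
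2. We have not taken the infinite-volume or continuum limit. The constants in (4.5) may depend on the lattice, so the infinite-dimensional argument of [10] is not tested here.
3. Both sets of exponents found in [7] satisfy $\alpha_G<d/2$, so (7.2) does not decide between them.

## Appendix A. Structure of the horizon

All sets below are semialgebraic. We use their stratification and Sard's theorem in the form given in [20]. Write $A_e=\alpha(U_e)$, and let $\Sigma\subset G$ be the set where $d\alpha$ is singular. Both $\Sigma$ and $\alpha(\Sigma)$ have positive codimension. Put $n=\dim B$.

*Finite fibers.* The map $\alpha$ has finite fibers on $\{{\rm Re\,tr}\,U\ge0\}$. This is clear for SU(2). In SU(3), if two distinct eigenvalues have the same imaginary part, their product is $-1$. The third eigenvalue is then $-1$, and ${\rm Re\,tr}\,U=-1$. So when ${\rm Re\,tr}\,U\ge0$, the matrices $U$ and $\alpha(U)$ have the same eigenspaces. The sines $s_i$ of the eigenphases are determined by $\alpha(U)$ up to a common shift. Because the phases sum to a multiple of $2\pi$,
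$$4s_1^2s_2^2s_3^2=2\sum_{i<j}s_i^2s_j^2-\sum_is_i^4 ,$$
and this is an equation of degree six for the shift.

*A spanning tree.* In (2.1) take $\omega=\tau_c$ on a set of sites and zero elsewhere, and sum over $c$. We find that $M\ge0$ implies $\sum{\rm Re\,tr}\,U_e\ge0$ over every cut. So each $U\in\Omega\cup H$ has a spanning tree $T$ on which ${\rm Re\,tr}\,U_e\ge0$.

Fix $T$. The condition $v=0$ expresses each $A_e$ through the links outside $T$:
$$A_e=\sum_{f\notin T}c_{ef}\,\alpha(U_f).$$
These free links range over a space of dimension $n$, and they determine $U$ up to finitely many choices. Any two rows $c_e,c_{e'}$ are linearly independent, because each of the two links lies on a plaquette that avoids the other.

*Singular points.* Suppose $C$ is not onto, so that $C^*\omega=0$ for a non-constant $\omega$. Then $\nabla\omega\ne0$ on at least two links $e,e'$. These links lie in $\Sigma$, so $A_e,A_{e'}\in\alpha(\Sigma)$. This restricts the free links to codimension at least 2, as we see in three cases.

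- If no free link is in $\Sigma$, the map to $(A_e,A_{e'})$ is a submersion.
- If exactly one is in $\Sigma$, that is one condition. One of the two rows involves another free link, which gives a second condition.
- If two or more are in $\Sigma$, there are already two conditions.

Hence the singular points of $\Omega\cup H$ have dimension at most $n-2$.

Elsewhere $\{v=0\}$ is an $n$-manifold, and the kernel of $d\pi$ on it is $D\ker M$. By Sard's theorem $\dim W\le n-1$.

*Normal form.* Stratify $W$. Stratify $H$ so that the multiplicity of the critical point of $F(b,\cdot)$, which takes finitely many values including $\infty$, is constant on each stratum. Let $W_0$ be the closure of the union of three sets:

- the strata of $W$ of dimension at most $n-2$;
- the projection of the singular points;
- the critical values of the projections of the strata of $H$ to the $(n-1)$-dimensional strata of $W$.

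Then $\dim W_0\le n-2$.

At a point of $H$ over $b\in W\setminus W_0$, the image of $d\pi$ is the tangent space of $W$. So $\ker M$ is one-dimensional. The splitting lemma gives $F=f(x,t,s)+|z|^2$, with $s$ a coordinate on $W$ and $\partial_t\partial_xf\ne0$. Thus $\partial_xf=q\,(\tau(x,s)-t)$ with $q\ne0$ and $\tau$ analytic.

We claim that $\tau(\cdot,s)$ does not vanish identically. The points of $H$ over $b$ where it does form a compact one-dimensional manifold, since all the other points are isolated. Along this manifold $\partial_tF$ has non-zero derivative $\partial_x\partial_tf$. That is impossible on a circle, so the manifold is empty.

Hence $\Omega\cup H$ is finite over $b$, and the stratum of $H$ is locally a graph over $W$, which we take to be $x=0$. Constant multiplicity means that $\tau$ is $x^k$ times a non-vanishing function. Rescaling $x$ and choosing the sign of $t$ gives (2.2).

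## Appendix B. Construction of a fold

Identify SU(2) with the unit quaternions, placed in the upper left block if $N=3$. Let $U^0_e=-1$ in this block on the links from $x_\mu=\ell-1$ to $x_\mu=0$ for $\mu=1,2$, and let $U^0_e=1$ otherwise. On this orbit
$$F=\tfrac12\sum_e\|g_x-U^0_eg_y\|^2 .$$
This is the Dirichlet form of the rows of $g$, and each row has fixed norm. The first two rows are antiperiodic in $x_1$ and $x_2$, and the third is periodic.

Put $\kappa=\pi/\ell$. The lowest antiperiodic modes span the four-dimensional space $\mathcal E$ of products of $\cos\kappa x_1$ or $\sin\kappa x_1$ with $\cos\kappa x_2$ or $\sin\kappa x_2$. So
$$g_x=e^{\kappa x_2\mathbf m}\,e^{\kappa x_1\mathbf n},$$
with $\mathbf m,\mathbf n$ unit imaginary quaternions, is a four-dimensional family of absolute minima.

For $\mathbf m\ne\pm\mathbf n$ the Hessian has no other zero modes. To see this, note that the third row of a zero mode $\delta g$ is constant and vanishes at the origin. So $\delta g$ is a quaternion with components in $\mathcal E$, which gives 16 parameters, subject to ${\rm Re}(\bar g\,\delta g)=0$. Since $1,\mathbf n,\mathbf m,\mathbf{mn}$ are independent, the components of $g$ span $\mathcal E$. The constraint therefore has rank 9, the dimension of the span of products of two elements of $\mathcal E$. The condition $\delta g_0=0$ removes 3 more parameters, leaving 4.

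Now perturb $U^0_e\to e^{\epsilon X_e}U^0_e$. The first-order change in $F$ is proportional to $\sum_eX_e\cdot{\rm Im}(U_e^0g_yg_x^{-1})$. On links in direction 2 the imaginary part is $\mathbf m\sin\kappa$. In direction 1 it is $\sin\kappa$ times the rotation of $\mathbf n$ about $\mathbf m$ through the angle $2\kappa x_2$.

Choose $X=\mathbf p$ in direction 2, $X=\mathbf r+\mathbf q\,(1+2\cos2\kappa x_2)$ in direction 1, and $X=0$ otherwise. Eliminate the non-zero modes by the implicit function theorem. Up to a constant and a positive factor, $F$ reduces to
$$\mathbf p\cdot\mathbf m+\mathbf q\cdot\mathbf n+(\mathbf r\cdot\mathbf m)(\mathbf m\cdot\mathbf n)+O(\epsilon). \tag{B.1}$$
The elimination stays inside the SU(2) block, because $v$ is su(2)-valued there.

Take $\mathbf q=-\Lambda\mathbf e_2$ with $\Lambda$ large, and eliminate $\mathbf n=\mathbf e_2+O(1/\Lambda)$. What remains is an energy of Stoner–Wohlfarth type [21]. Choose
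$$\mathbf p=-\mathbf e_1-(1-\eta)\mathbf e_2,\qquad \mathbf r=\mathbf e_1-\tfrac12\mathbf e_2,\qquad \mathbf m=(\sqrt{1-x^2-z^2},\,x,\,z).$$
Up to errors that are small with all derivatives, (B.1) becomes
$${\rm const}+\eta x+\tfrac12z^2-\tfrac12x(x^2+z^2)+\text{quartic and higher terms}.$$

This has a fold at $x=z=\eta=0$. The vanishing of the gradient and of the Hessian determinant are three equations with invertible Jacobian in $(x,z,\eta)$. So the fold persists for large $\Lambda$ and small $\epsilon>0$, and under all small changes of $b$. The nearby folds project onto a hypersurface of $B$, so almost all of them lie over $W\setminus W_0$.

It remains to connect the adjacent minima to the vacuum within $\Omega$. Their links are unit quaternions $u_e$ with real part $u_e^0$ close to $\cos\kappa$ or to 1, hence positive. For $\rho\ge1$ replace $u_e$ by the unit quaternion $(u_e+s_e)/\rho$, where
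$$s_e=\sqrt{(u_e^0)^2+\rho^2-1}-u_e^0\ \ge0 .$$
This divides $A$ by $\rho$, so it preserves $v=0$. The new link is $(U_e+\Pi_e)/\rho$ with $\Pi_e={\rm diag}(s_e,s_e,\rho-1)\ge0$, the last entry being absent for $N=2$.

The form (2.1) is linear in $U$, and $\Pi_e$ contributes $-{\rm tr}[(\nabla\omega)_e^2\,\Pi_e]\ge0$ to it. So $M$ stays positive along the path. The path tends to $U=1$ as $\rho\to\infty$, and therefore the folds lie on the boundary of $\Omega_0$.

## Appendix C. Proof of (U) for a generic mobility

Take a countable base of balls in $\mathcal U$. Take smooth symmetric operator fields $R_i$ such that those supported in each ball are uniformly dense among all such fields compactly supported in it. Put
$$R=1+\sum_i\epsilon_i\,p_i\,R_i ,$$
with $p_i$ independent and uniform on $[-1,1]$. The constants $\epsilon_i>0$ are chosen so that the sum converges in $C^\infty$ and is as small as desired. The sets $\Omega$, $H$, $W$ and $W_0$ do not depend on $R$.

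Fix an exit $u$ and work on its orbit. Since $F$ is analytic, every trajectory of $Z$ converges, by Łojasiewicz's theorem [22]. Call a point *bad* if its limit is neither a local minimum nor an exit. By (2.2) such a limit either has a negative Hessian direction or is a saddle of odd $k$. In both cases the trajectories that remain near it lie in a submanifold of positive codimension. This is the center-stable manifold in the first case and the strong stable manifold in the second [23]. Countably many such neighborhoods suffice, so the bad points form a flow-invariant null set.

Given $p$, choose a small ball that meets the trajectory leaving $u$, with $v\neq0$ on its closure. Choose a rational level of $F$, below the ball, that the trajectory crosses. Varying coefficients $p_i$ that belong to this ball changes neither the start of the trajectory nor the bad points on that level. Near the crossing point these form a null subset of the level, because the flow is transverse to it.

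Since $v\ne0$ in the ball, $\delta Z=-D\,\delta R\,v$ can be any vector field along the orbit that is supported there. So the crossing point can be displaced in any direction within the level. By density, it is a submersive function of finitely many of the $p_i$.

The preimage of a null set under a submersion is null. There are only countably many choices of ball, level and finite index set. By Fubini's theorem, the trajectory leaving $u$ is therefore bad with probability zero.

A second application of Fubini's theorem shows that, for almost every $R$, the trajectory from almost every exit ends at a minimum or at another exit. Each orbit over $W\setminus W_0$ has finitely many exits, and $F$ decreases strictly from one to the next. So over almost every wall point every chain ends at a minimum, which is (U).
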